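\documentclass[12pt]{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\CH}{\mathrm{CH}}
\DeclareMathOperator{\CHO}{\widetilde{\mathrm{CH}}_0}
\DeclareMathOperator{\Gal}{\mathrm{Gal}}
\DeclareMathOperator{\SB}{\mathrm{SB}}
\DeclareMathOperator{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Trd}{\mathrm{Trd}}
\DeclareMathOperator{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\dv}{\mathrm{div}}

\title{Zero cycles on twisted flag varieties\\ over function fields of surfaces}
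\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be the function field of a complex variety of dimension at least two,
and let $p$ be an odd prime. We show that there are projective homogeneous
varieties over $F$, of dimension $2p(p-1)$, whose groups of zero cycles have
$p$-torsion of arbitrarily large rank. In particular, the degree map can fail to
be injective over a field of cohomological dimension two. Over $\cc(x,y)$ we give
an explicit product of Severi-Brauer varieties with a nonzero class of degree
zero that vanishes locally at every valuation over $\cc$. The classes are
detected by $p$-adic valuations.
\end{abstract}

\section{Introduction}

Let $F$ be a field and $X$ a projective variety over $F$ which is homogeneous
under a semisimple algebraic group. Put
$$
\CHO(X)=\ker(\deg\colon\CH_0(X)\to\zz).
$$
This is the torsion subgroup of $\CH_0(X)$, and it vanishes if $X$ has a rational
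point. One can ask which \emph{types} of varieties have $\CHO(X)=0$ over all
fields, and over which \emph{fields} this holds for all types.

We are concerned with the second question. Over the function field of a complex
curve every projective homogeneous variety has a rational point, by theorems of
Tsen, Steinberg and Springer (see \cite[III.2]{Se}). The next case is the function
field of a complex surface. Here there are anisotropic varieties, but linear groups
behave very well. The index of a central simple algebra equals its exponent
\cite{dJ04}, and all torsors under simply connected semisimple groups are
trivial, as predicted by Serre's Conjecture~II \cite{CGP04,dJHS11}. Moreover,
Galois cohomology with finite coefficients vanishes in degrees greater than two,
so the usual invariants of torsion cycles are zero. It is natural to expect that
$\CHO(X)=0$ for all $X$. We prove that this is false for every surface.

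\begin{mainthm}
Let $p$ be an odd prime and $k$ a field of characteristic $0$ containing a
primitive $p$-th root of unity. Let $F$ be the function field of a $k$-variety of
dimension at least $2$. Then for every $r\ge 1$ there are a field extension $E/F$
of degree $2p$ and a central division $E$-algebra $A$ of degree $p$ such that for
the Weil restriction
$$
X=R_{E/F}\SB(A)
$$
the group $\CHO(X)$ contains $(\zz/p)^r$.
\end{mainthm}

The variety $X$ is homogeneous under the $F$-simple group $R_{E/F}\PGL_1(A)$, and
its dimension $2p(p-1)$ does not depend on $r$. The theorem settles the second
question for all fields $F$ finitely generated over an algebraically closed field
$k$ of characteristic $0$: \emph{the degree map is injective for all projective
homogeneous varieties over $F$ if and only if $\mathrm{tr.deg}_kF\le 1$.}

For $F=\cc(x,y)$ there is a very simple example. Let $X$ be the product of the
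five Severi-Brauer surfaces attached to the symbol algebras of degree $3$
$$
(x,y),\quad (x,y-1),\quad (x,y-8),\quad (x-1,y),\quad (x-8,y).
$$
It has closed points with residue fields $F(\sqrt[3]{xy})$ and
$F(\sqrt[3]{xy^2})$. These two points are not rationally equivalent, although they
become so over the henselization of $F$ at every nontrivial valuation which is
trivial on $\cc$ (Theorem~\ref{plane}). So the local-global principle for rational
equivalence fails as well.

Earlier work was mainly devoted to the first question. The group $\CHO(X)$ is zero
for Severi-Brauer varieties (I.~Panin \cite{Pa84}), for quadrics (R.~Swan
\cite{Sw89}) and for involution varieties (A.~Merkurjev \cite{Me95}, D.~Krashen
\cite{Kr10}). V.~Petrov, N.~Semenov and K.~Zainoulline \cite{PSZ08}, whose paper was
our starting point, applied Krashen's method of symmetric powers to twisted Cayley
planes and other exceptional varieties. V.~Chernousov and A.~Merkurjev \cite{CM06}
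treated many types by a different method, and gave examples with $2$-torsion over
suitably chosen fields. See \cite{Kr14} for bounds on the torsion and \cite{RH26}
for recent work on Severi-Brauer flag varieties. We know of no earlier example with
$\CHO(X)\ne 0$ over a field of cohomological dimension two.

Our method owes an essential idea to A.~Chapman and J.-P.~Tignol \cite{CT19}. They
used a dyadic valuation of $\cc$ to find four quaternion algebras over $\cc(x,y)$
without a common maximal subfield. Chapman \cite{Ch} obtained an analogue for odd
$p$ by studying elements of reduced trace zero in valued division algebras. We use
a $p$-adic valuation and reduced traces in a similar way, but we choose the algebras
so that common maximal subfields do exist and have exactly $p-1$ possible residue
fields. The main step is to turn this rigidity into an invariant of rational
equivalence, which involves points of all degrees. As is customary over valued
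fields, the invariant is compared with an intersection number on a regular model.

The argument needs $p$ odd and groups which are not absolutely simple. We do not
decide whether $\CHO(X)$ can have $2$-torsion over a field of cohomological
dimension two, or whether it can be nonzero there for an absolutely simple group.

Section~\ref{secprel} fixes notation. In Section~\ref{secsplit} we find the residue
fields of the splitting fields whose degree is not divisible by $p^2$, and in
Section~\ref{secinv} we construct the invariants. The explicit example is treated
in Section~\ref{secplane}. The last section combines several $p$-adic valuations
to prove the theorem above.

\section{Zero cycles and symbol algebras}\label{secprel}

Throughout, $p$ is an odd prime. Apart from residue fields of valuations, all
fields have characteristic $0$ and contain a fixed primitive $p$-th root of
unity $\zeta$, unless we say otherwise.

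\begin{ntt}\label{classes}
Let $X$ be a projective homogeneous variety over $F$ and $L/F$ a finite extension
with $X(L)\ne\emptyset$. Then $X_L$ is a smooth projective rational variety, so
$\deg\colon\CH_0(X_L)\to\zz$ is an isomorphism. Hence all $L$-points of $X$ push
forward to the same class
$$
[L]\in\CH_0(X)
$$
of degree $[L:F]$, and $\CHO(X)$ is killed by $[L:F]$. We extend the notation $[L]$
additively to \'etale $F$-algebras $L$ with $X(L)\ne\emptyset$. It is then
compatible with extension of the base field.

If $X$ is defined over a finitely generated subfield $F_0\subset F$, then
$\CH_0(X_F)$ is the direct limit of the groups $\CH_0(X_{F_1})$, where $F_1$ runs
over the finitely generated fields between $F_0$ and $F$.
\end{ntt}

\begin{ntt}\label{symbols}
For $a,b\in F^*$ the symbol algebra $(a,b)$ has generators $I,J$ and relations
$I^p=a$, $J^p=b$, $JI=\zeta IJ$. Its reduced trace is given by
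\begin{equation}\label{trd}
\Trd\Bigl(\sum_{0\le\alpha,\beta<p}c_{\alpha\beta}I^\alpha J^\beta\Bigr)=p\,c_{00}.
\end{equation}
The Brauer class of $(a,b)$ is bimultiplicative and skew-symmetric in $a$ and $b$.
It is trivial if and only if $b$ is a norm from $F[T]/(T^p-a)$ (see
\cite[\S4.7]{GS}). Since $p$ is odd, the norm of $T-c$ is $a-c^p$. Therefore
\begin{equation}\label{steinberg}
(a,a-c^p)\ \text{ is split whenever } c\in F \text{ and } c^p\ne a.
\end{equation}
\end{ntt}

\begin{ntt}\label{family}
Let $x,y\in F$ be different from the integers $i^p$, $0\le i\le p-1$. We denote by
$\A(x,y)$ the family of $2p-1$ algebras
$$
(x,\,y-i^p),\qquad (x-i^p,\,y),\qquad 0\le i\le p-1.
$$
A \emph{splitting field} of $\A(x,y)$ is an extension of $F$ which splits all of
them.

For $1\le j\le p-1$ the field $F(\sqrt[p]{xy^j})$ is a splitting field. Indeed, in
this field each of $x$ and $y$ is a power of the other modulo $p$-th powers, so
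\eqref{steinberg} applies.
\end{ntt}

\begin{ntt}\label{setting}
Let $K$ be a complete discretely valued field whose residue field $\kappa$ has
characteristic $p$. Its valuation ring is denoted by $\OO_K$, and a bar denotes
residues. We call two units $x,y\in\OO_K$ \emph{independent} if the field
$$
M=\kappa(\xi,\eta),\qquad \xi^p=\bar x,\quad \eta^p=\bar y,
$$
has degree $p^2$ over $\kappa$. This property is preserved if $\kappa$ is replaced
by a separable extension, algebraic or not.

Let $x,y$ be independent and $1\le j\le p-1$. We say that an extension $\kappa'$ of
$\kappa$ \emph{has label $j$} if $\bar x\bar y^j$ is a $p$-th power in $\kappa'$.
The following three facts will be used repeatedly.
\begin{enumerate}
\item If $\kappa'$ has two different labels, then it contains $M$. In particular,
a finite extension of degree not divisible by $p^2$ has at most one label.
\item If $\kappa''/\kappa'$ is separable, then $\kappa'$ and $\kappa''$ have the same
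labels.
\item For a finite extension $L/K$ with ramification index $e$ and residue field
$\bar L$ we have $[L:K]=e\,[\bar L:\kappa]$. In particular, $\bar L/\kappa$ is
separable if $[L:K]$ is prime to $p$.
\end{enumerate}
\end{ntt}

\section{Splitting fields of small degree}\label{secsplit}

In this section $K$ is as in \ref{setting} and $x,y$ are independent units. We
establish the following rigidity property.

\begin{prop}\label{rigid}
Let $L/K$ be a finite splitting field of $\A(x,y)$. Then $p$ divides $[L:K]$. If
$p^2$ does not divide $[L:K]$, then $\bar L$ has a label.
\end{prop}

We begin with a lemma in characteristic $p$.

\begin{lem}\label{eigen}
Let $N$ be a field of characteristic $p$, let $N(\xi)/N$ be purely inseparable of
degree $p$, and put $U=N\xi\oplus\dots\oplus N\xi^{p-1}$. If $u\ne 0$ and
$u,u^2,\dots,u^{p-1}\in U$, then $u\in N\xi^\alpha$ for some $1\le\alpha\le p-1$.
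\end{lem}

\begin{proof}
As $U\cap N=0$, the element $u$ generates $N(\xi)$, and $u,\dots,u^{p-1}$ is a basis
of $U$. Let $\partial$ and $\partial'$ be the $N$-derivations of $N(\xi)$ with
$\partial\xi=\xi$ and $\partial'u=u$. Both have image $U$. The $N$-derivations form
a one-dimensional space over $N(\xi)$, so $\partial=h\partial'$ for some
$h\in N(\xi)^*$. Thus $hU=U$, and $U$ is a vector space over $N(h)$. Since
$\dim_NU=p-1$, this forces $h\in N$. Now $\partial u=hu$ shows that $u$ is an
eigenvector of the $N$-linear map $\partial$. The eigenspaces of this map are the
lines $N\xi^\alpha$.
\end{proof}

\begin{ntt}\label{orders}
Let $D=(x,y-i^p)$, and consider the order
$\Lambda=\bigoplus_{0\le\alpha,\beta<p}\OO_KI^\alpha J^\beta$. Since $\bar\zeta=1$,
the quotient of $\Lambda$ by a uniformizer of $K$ is commutative. The assignment
$$
I\mapsto\xi,\qquad J\mapsto\eta-i
$$
identifies this quotient with the field $M$. Consequently, the minimum of the
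valuations of the coefficients $c_{\alpha\beta}$ is a valuation on $D$. So $D$ is a
division algebra with valuation ring $\Lambda$, with residue field $M$, and with the
same value group as $K$. The same holds for $(x-i^p,y)$, with $I\mapsto\xi-i$ and
$J\mapsto\eta$.

This proves the first assertion of \ref{rigid}. From now on we assume that $p^2$
does not divide $[L:K]$.
\end{ntt}

\begin{ntt}
We reduce to the case where $L/K$ is cyclic of degree $p$. Let $\Omega$ be a Galois
closure of $L/K$. Choose a Sylow $p$-subgroup $S'$ of $\Gal(\Omega/L)$ and a Sylow
$p$-subgroup $S\supset S'$ of $\Gal(\Omega/K)$. Then $[S:S']=p$, so
$L_1=\Omega^{S'}$ is a cyclic extension of $K_1=\Omega^S$ of degree $p$. The degrees
$[K_1:K]$ and $[L_1:L]$ are prime to $p$. By \ref{setting}, the units $x,y$ are
independent in $K_1$, and $\bar L$ has the same labels as $\bar L_1$. So we can
replace $L/K$ by $L_1/K_1$.
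\end{ntt}

\begin{ntt}
Now $L=K(\theta)$ with $\theta^p\in K$. Being a splitting field of degree $p$, the
field $L$ embeds in each algebra $D$ of $\A(x,y)$. By \ref{orders} it has the same
value group as $K$, so we may take $\theta$ to be a unit. The image of $\theta$ in
$D$ has a residue $u\in M^*$. This residue is the unique $p$-th root of the residue
of $\theta^p$. Hence it depends neither on $D$ nor on the embedding.

Let $1\le n\le p-1$. We have $\Trd_D(\theta^n)=\Tr_{L/K}(\theta^n)=0$. As $K$ has
characteristic $0$, formula \eqref{trd} shows that the coefficient $c_{00}$ of
$\theta^n$ is zero in each $D$. Write
$$
u^n=\sum_{\alpha=0}^{p-1}\xi^\alpha\,\phi_\alpha(\eta),
$$
where the $\phi_\alpha$ are polynomials over $\kappa$ of degree less than $p$. For
$D=(x,y-i^p)$ the residue of $c_{00}$ is the coefficient of $1$ in the expansion of
$u^n$ in the basis $\xi^\alpha(\eta-i)^\beta$. This coefficient is $\phi_0(i)$. So
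$\phi_0$ has $p$ distinct roots and is zero.

Lemma~\ref{eigen} with $N=\kappa(\eta)$ gives $u\in\kappa(\eta)\xi^\alpha$ with
$1\le\alpha\le p-1$. In the same way the algebras $(x-i^p,y)$ give
$u\in\kappa(\xi)\eta^\beta$ with $1\le\beta\le p-1$. Therefore
$u\in\kappa^*\xi^\alpha\eta^\beta$, and $\bar L$ has the label $j$ defined by
$j\alpha\equiv\beta\pmod p$. Proposition~\ref{rigid} is proved.
\end{ntt}

\section{Invariants of zero cycles}\label{secinv}

We keep $K$, $x$ and $y$ as in the previous section.

\begin{ntt}\label{defdelta}
For a finite splitting field $L/K$ of $\A(x,y)$ and $1\le j\le p-1$ define an
element of $\zz/p$ by
$$
\delta_j(L)=
\begin{cases}
[L:K]/p \bmod p&\text{if $\bar L$ has label $j$,}\\
0&\text{otherwise.}
\end{cases}
$$
It is zero whenever $p^2$ divides $[L:K]$. For a finite extension $L'/L$ we have
\begin{equation}\label{push}
\delta_j(L')=[L':L]\,\delta_j(L).
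\end{equation}
Indeed, if $p$ divides $[L':L]$, both sides are zero. Otherwise $\bar L$ and
$\bar L'$ have the same labels.
\end{ntt}

\begin{thm}\label{inv}
Let $Z$ be a projective $K$-variety such that the residue field of every point of
$Z$ is a splitting field of $\A(x,y)$. Then for each $j$ the rule
$P\mapsto\delta_j(K(P))$ on closed points induces a homomorphism
$$
\delta_j\colon\CH_0(Z)\to\zz/p.
$$
\end{thm}

The proof occupies the rest of the section.

\begin{ntt}\label{model}
Let $C$ be the normalization of a closed integral curve in $Z$. Then $K(C)$ and the
residue fields of all closed points of $C$ are splitting fields. By \eqref{push} it
is enough to show that $\delta_j$ vanishes on principal divisors of $C$.

By resolution of singularities of excellent surfaces, $C$ has a regular projective
flat model $\CC$ over $\OO_K$ whose special fiber has strict normal crossings (see
\cite[\S8.3.4 and \S9.2.4]{Liu}). Let $\pi$ be a uniformizer of $K$ and write
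$$
\dv(\pi)=\sum_W m_WW.
$$
The components $W$ are regular projective curves over $\kappa$. We denote their
function fields by $\kappa(W)$. For a closed point $q\in\CC$ put
$n_q=[\kappa(q):\kappa]$. We call $q$ \emph{negligible} if $p^2$ divides $m_Wn_q$ for
every component $W$ through $q$.
\end{ntt}

\begin{lem}\label{crossing}
Suppose that $q$ is not negligible. Then $\kappa(q)$ has exactly one label $j(q)$.
For every component $W$ through $q$ the field $\kappa(W)$ has the label $j(q)$ and
no other.
\end{lem}

\begin{proof}
Let $W$ be any component through $q$. The local ring of $W$ at $q$ is integrally
closed, so each label of $\kappa(W)$ is a label of $\kappa(q)$. The field
$\kappa(q)$ has at most one label, because $p^2\nmid n_q$. It therefore remains to
prove that $\kappa(W)$ has a label.

Let $v$ be the valuation of $K(C)$ defined by $W$, with value group $\zz$, and let
$L$ be the completion of $K(C)$ at $v$. We look for a subfield $H\subset L$ such
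that Proposition~\ref{rigid} applies to $L/H$.

Choose regular parameters $u,w$ at $q$ such that $u$ is a local equation of $W$ and
$$
\pi=\varepsilon\,u^mw^{m'},
$$
where $\varepsilon$ is a unit, $m=m_W$ and $m'\ge 0$. Put $g=\gcd(m,m')$. This number
divides the multiplicity of every component through $q$, so $p^2\nmid gn_q$. Choose
integers $a,b$ with $bm-am'=g$. The number $h=\gcd(a,m)$ divides $g$. Put
$$
t=u^aw^b,\qquad s=t^{m/h}\pi^{-a/h}=\varepsilon^{-a/h}w^{g/h}.
$$
Then $v(s)=0$, and the residue $\bar s\in\kappa(W)$ has a zero of order $g/h$ at $q$.
In particular $\bar s$ is transcendental over $\kappa$. Hence $v$ restricts to the
Gauss valuation of $K(s)$, with value group $m\zz$ and residue field
$\kappa(\bar s)$. The extension $K(t)/K(s)$ has degree at most $m/h$, and the value
group of $K(t)$ contains $a\zz+m\zz=h\zz$. So this value group equals $h\zz$, and
the residue field of $K(t)$ is again $\kappa(\bar s)$.

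The field $L$ is a finite extension of the completion of $K(t)$, with ramification
index $h$. Let $H$ be its maximal unramified subextension. The residue field
$\bar H$ is the separable closure of $\kappa(\bar s)$ in $\kappa(W)$. It is
separable over $\kappa$, so $x,y$ are independent in $H$. We have
$$
[L:H]=h\,[\kappa(W):\bar H].
$$
The extension $\kappa(W)/\bar H$ of function fields of curves is purely inseparable.
Thus $q$ is the only place of $\kappa(W)$ above its restriction to $\bar H$. By
finiteness of normalization, $[\kappa(W):\bar H]$ is the product of the ramification
index and the residue degree of $q$ in this extension. The first factor divides
$g/h$, because $\bar s\in\bar H$, and the second divides $n_q$.

We conclude that $[L:H]$ divides $gn_q$, and so is not divisible by $p^2$. Since
$L\supset K(C)$ is a splitting field of $\A(x,y)$, Proposition~\ref{rigid} shows
that $\bar L=\kappa(W)$ has a label.
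\end{proof}

\begin{ntt}
Fix $j$ and consider the vertical divisor
$$
V_j=\sum_{\kappa(W)\text{ has label }j}m_WW.
$$
We use the intersection pairing between divisors and vertical divisors on $\CC$,
with degrees taken over $\kappa$ (see \cite[\S9.1]{Liu}). Principal divisors pair to
zero with all vertical divisors. For a prime divisor $\Gamma\ne W$ we have
$$
(\Gamma\cdot m_WW)=\sum_{q\in\Gamma\cap W}m_Wn_q\,i_q(\Gamma,W),
$$
where $i_q$ is the local intersection multiplicity. The contribution of a
negligible point to this sum is divisible by $p^2$.
\end{ntt}

\begin{lem}\label{vertical}
For every component $W$ we have $(W\cdot V_j)\equiv 0\pmod{p^2}$.
\end{lem}

\begin{proof}
Put $V'_j=\dv(\pi)-V_j$. By Lemma~\ref{crossing} every common point of $V_j$ and
$V'_j$ is negligible. This proves the claim if $W$ is a component of $V'_j$. If $W$
is a component of $V_j$, use the equality $(W\cdot V_j)=-(W\cdot V'_j)$.
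\end{proof}

\begin{lem}\label{horizontal}
Let $Q$ be a closed point of $C$ and $\Gamma$ its closure in $\CC$. Then
$(\Gamma\cdot V_j)\equiv p\,\delta_j(K(Q))\pmod{p^2}$.
\end{lem}

\begin{proof}
As $\OO_K$ is complete, $\Gamma$ has a single closed point $q$, and
$$
[K(Q):K]=(\Gamma\cdot\dv(\pi))=\sum_{W\ni q}m_Wn_q\,i_q(\Gamma,W).
$$
If $q$ is negligible, both sides of the congruence are zero. Assume it is not. The
residue field of the valued field $K(Q)$ contains $\kappa(q)$, so it has the label
$j(q)$.

If $j=j(q)$, all components through $q$ occur in $V_j$, and both sides are congruent
to $[K(Q):K]$. If $j\ne j(q)$, none of them occurs, and the left side is zero. The
right side is zero too: either the residue field of $K(Q)$ does not have the label
$j$, or it has two labels and $p^2$ divides $[K(Q):K]$.
\end{proof}

\begin{ntt}
Let $\varphi\in K(C)^*$. Its divisor on $\CC$ is the closure of $\dv_C(\varphi)$ plus
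a vertical divisor. By the last two lemmas
$$
0=(\dv_\CC(\varphi)\cdot V_j)\equiv p\,\delta_j(\dv_C(\varphi))\pmod{p^2}.
$$
This proves Theorem~\ref{inv}.
\end{ntt}

\section{Case $F=k(x,y)$}\label{secplane}

Let $x,y$ be variables over a field $k$, and put $F=k(x,y)$. Let $X$ be the product
of the Severi-Brauer varieties of the $2p-1$ algebras of $\A(x,y)$. By \ref{family}
it has points over the fields $L_j=F(\sqrt[p]{xy^j})$, $1\le j\le p-1$. So we have
classes
$$
z_j=[L_j]-[L_1]\in\CHO(X),\qquad 2\le j\le p-1.
$$

\begin{thm}\label{plane}
The classes $z_j$ generate a subgroup isomorphic to $(\zz/p)^{p-2}$. If $k$ is
algebraically closed, they vanish over the henselization $F_v$ of $F$ at every
nontrivial valuation $v$ which is trivial on $k$.
\end{thm}

\begin{ntt}
By \ref{classes} the classes $z_j$ are killed by $p$, and in proving their
independence we may assume that $k$ is finitely generated. Then $k$ embeds in
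$\overline{\qq}_p$, and so in a finite extension $\Phi$ of $\qq_p$. Let $K$ be the
completion of $\Phi(x,y)$ at the Gauss extension of the $p$-adic valuation. Its
residue field is $\bar\Phi(\bar x,\bar y)$, so $x,y$ are independent units.

The algebra $L_j\otimes_FK$ is a field of degree $p$ whose residue field has the
label $j$ only. Hence the homomorphisms of Theorem~\ref{inv} for $X_K$ satisfy
$\delta_j([L_j])=1$ and $\delta_i([L_j])=0$ for $i\ne j$. The first assertion
follows.
\end{ntt}

\begin{ntt}
Now let $k$ be algebraically closed. All units of $F_v$ with residue in $k^*$ are
$p$-th powers. Suppose first that $v(x)\ne 0$. For $i\ne 0$ the element $x-i^p$ is
then congruent to $1$ or to $x$ modulo $p$-th powers. So an extension of $F_v$ splits
$\A(x,y)$ as soon as it splits the algebras $(x,y-i^p)$, $0\le i\le p-1$.

Let $R$ be the field obtained from $k(y)$ by adjoining $p$-th roots of all the
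elements $y-i^p$. By Tsen's theorem $y=N_{R/k(y)}(e)$ for some $e\in R$. For a new
variable $s$ put
$$
\psi(s)=x\cdot N_{R(s)/k(y,s)}\bigl((1-s)e+se^j\bigr).
$$
By \ref{symbols} the algebras $(\psi/x,y-i^p)$ are split, so
$(x,y-i^p)\simeq(\psi,y-i^p)$ over $F_v(s)$. Therefore $X$ has a point over
$F_v(s)[T]/(T^p-\psi)$. In other words, the smooth projective, possibly disconnected,
curve over $F_v$ given by $T^p=\psi(s)$ maps to $X$. Since $\psi(0)=xy$ and
$\psi(1)=xy^j$, the divisor of $(s-1)/s$ on this curve pushes forward to the class
$z_j$. Thus $z_j=0$ over $F_v$.

The case $v(y)\ne 0$ is symmetric, since interchanging $x$ and $y$ permutes the
fields $L_j$ and preserves the splitting fields of $\A(x,y)$.
\end{ntt}

\begin{ntt}
Suppose that $v(x)=v(y)=0$. If $v(x-i^p)>0$ or $v(y-i^p)>0$ for some $i$, then
$i\ne 0$, and $x$ or $y$ is a $p$-th power in $F_v$. The algebras $L_j\otimes_FF_v$
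are then all isomorphic, so $z_j=0$ over $F_v$.

In the remaining case all entries of our symbols are units. The algebras extend to
Azumaya algebras over the henselian valuation ring. Its residue field has
transcendence degree at most one over $k$, so they are split by Tsen's theorem. Then
$X(F_v)\ne\emptyset$ and $\CHO(X_{F_v})=0$. This ends the proof of
Theorem~\ref{plane}.
\end{ntt}

\section{Other function fields}

We now prove the theorem of the introduction. Let $k$, $F$ and $r$ be as stated
there. We first construct $r$ different $p$-adic valuations. Then we choose $E$ and
$A$ so that the family of \ref{family} appears at each of them.

\begin{ntt}\label{spread}
Replacing $k$ by its algebraic closure in $F$, we may write $F=k(Y)$, where $Y$ is a
geometrically integral affine variety with an \'etale morphism
$(t_1,\dots,t_d)\colon Y\to\mathbb A^d$, $d\ge 2$. After a translation by a vector in
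$\qq^d$, the origin lies in the image. Then $F$ has a discrete valuation $v_0$,
trivial on $k$, with uniformizer $t_1$.

Choose a finitely generated subfield $k_0\subset k$ containing $\zeta$ such that $Y$
and the \'etale morphism come from a $k_0$-variety $Y_0$. Put $F_0=k_0(Y_0)$. The
field $F$ is the union of the fields $k_1(Y_0)$, where $k_1$ runs over the finitely
generated fields between $k_0$ and $k$.
\end{ntt}

\begin{lem}\label{vals}
There are elements $x_1,\dots,x_r,y\in F_0$ and pairwise inequivalent discrete
valuations $v_1,\dots,v_r$ of $F_0$ of residue characteristic $p$ with the following
property. For each $l$ and each $k_1$ as above, the field $k_1(Y_0)$ embeds in a
complete discretely valued field $K$ which induces $v_l$ on $F_0$ and in which
$x_l,y$ are independent units.
\end{lem}

\begin{proof}
Embed $k_0$ in $\overline{\qq}_p$. Let $\Phi_0$ be a finite extension of $\qq_p$
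containing $k_0$ such that $Y_0$ has a $\Phi_0$-point above the origin. By the inverse
function theorem, the \'etale morphism has an analytic section through this point
over a small polydisc. So for some integer $\mu$ there is a homomorphism of
$\Phi_0[t_1,\dots,t_d]$-algebras from $\Phi_0[Y_0]$ to the Tate algebra
$\Phi_0\langle s_1,\dots,s_d\rangle$, where $s_i=t_i/p^\mu$.

Choose $\nu$ with $p^\nu>r$, and put $x_l=(s_1-l)/p^\nu$ and $y=s_2$. For every finite
extension $\Phi/\Phi_0$ the substitution $s_1=l+p^\nu x_l$ gives a homomorphism
$$
\Phi[Y_0]\to\Phi\langle x_l,y,s_3,\dots,s_d\rangle.
$$
It is injective, because it is injective on $\Phi[t_1,\dots,t_d]$ and $\Phi[Y_0]$ is
a domain algebraic over this ring. Let $K_l(\Phi)$ be the completion of the fraction
field of the target at the Gauss valuation. It is discretely valued, and its residue
field is the rational function field $\bar\Phi(\bar x_l,\bar y,\bar s_3,\dots,\bar s_d)$.
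Thus $x_l,y$ are independent units.

The valuation $v_l$ induced on $F_0$ does not depend on $\Phi$. We have
$v_l(x_l)=0$, while for $n\ne l$ the element $x_n=x_l+(l-n)/p^\nu$ satisfies
$v_l(x_n)<0$. So the $v_l$ are pairwise inequivalent.

Finally, $\overline{\qq}_p$ has infinite transcendence degree over $k_0$. Hence each
$k_1$ embeds over $k_0$ in some $\Phi$, and we take $K=K_l(\Phi)$.
\end{proof}

\begin{ntt}\label{slots}
Let $\hat F_l$ be the completion of $F_0$ at $v_l$, $1\le l\le r$. The $p$-th powers
form an open subgroup of $\hat F_l^*$. By weak approximation we can find
$f_0,\dots,f_r\in F_0^*$ such that for each $l$
$$
f_l\equiv x_ly^{-1},\qquad f_n\equiv x_ly\quad(0\le n\le r,\ n\ne l)
$$
modulo $p$-th powers in $\hat F_l$. Put $L_n=F_0[T]/(T^p-f_n)$.

For $1\le l\le r$ and each sign, let $B_l^{\pm}$ be the \'etale $F_0$-algebra with
generators $T_1,\dots,T_r$ and relations
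$$
T_l^p=f_lf_0^{\pm1},\qquad T_n^p=f_nf_0^{-1}\quad(n\ne l).
$$
Modulo $p$-th powers in $\hat F_l$ we have $f_lf_0\equiv x_l^2$,
$f_lf_0^{-1}\equiv y^{-2}$ and $f_nf_0^{-1}\equiv 1$ for $n\ne l$. So
$B_l^+\otimes\hat F_l$ is a product of copies of $\hat F_l(\sqrt[p]{x_l})$, and
$B_l^-\otimes\hat F_l$ is a product of copies of $\hat F_l(\sqrt[p]{y})$. By
\ref{symbols}, each $x_l-i^p$ is a norm from the first algebra and each $y-i^p$ is a
norm from the second.
\end{ntt}

\begin{ntt}
By weak approximation there is a monic polynomial of degree $2p$ over $F_0$ which is
an Eisenstein polynomial at $v_0$ and has $2p$ distinct roots in each $\hat F_l$. Let
$E_0/F_0$ be the extension it defines. Then $E=E_0\otimes_{F_0}F$ is a field, and
$E_0\otimes\hat F_l\simeq\hat F_l^{\,2p}$. We index the places of $E_0$ above
$v_1,\dots,v_r$ by the triples
$$
(l,\pm,i),\qquad 1\le l\le r,\quad 0\le i\le p-1,
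$$
so that $(l,\pm,i)$ lies above $v_l$.

Now apply weak approximation in $B_l^\pm\otimes E_0$ and take norms. By \ref{slots}
we obtain elements $g_l^\pm\in E_0^*$, which are norms from $B_l^\pm\otimes E_0$,
with the following local classes modulo $p$-th powers:
\begin{itemize}
\item $g_l^+$ is $(x_l-i^p)^{-1}$ at $(l,+,i)$ for each $i$, and $1$ at all the other
indexed places;
\item $g_l^-$ is $y-i^p$ at $(l,-,i)$ for each $i$, and $1$ at all the other indexed
places.
\end{itemize}
Define a symbol algebra over $E_0$ and a variety over $F_0$ by
$$
A_0=\Bigl(f_0,\ \prod_{l=1}^rg_l^+g_l^-\Bigr),\qquad X_0=R_{E_0/F_0}\SB(A_0).
$$
Put $A=A_0\otimes_{E_0}E$ and $X=X_0\times_{F_0}F=R_{E/F}\SB(A)$.
\end{ntt}

\begin{lem}\label{global}
The variety $X_0$ has a point over each of $L_0,\dots,L_r$. Every extension of
$\hat F_l$ over which $X_0$ has a point is a splitting field of $\A(x_l,y)$.
\end{lem}

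\begin{proof}
For the first claim we must show that $A_0$ is split by $E_0\otimes L_n$. This is
clear for $n=0$. Let $n\ge 1$ and let $g$ be one of the elements $g_l^\pm$. By
transitivity of the norm, $g$ is a norm from $E_0[T]/(T^p-f_nf_0^{\epsilon})$ for
some $\epsilon=\pm1$. Hence $(f_0,g)\simeq(f_n^{-\epsilon},g)$, which is split by
$E_0\otimes L_n$. The claim follows by bimultiplicativity.

At the places $(l,+,i)$ and $(l,-,i)$ the algebra $A_0$ becomes, respectively,
$$
\bigl(x_ly,(x_l-i^p)^{-1}\bigr)\simeq(x_l-i^p,y)
\qquad\text{and}\qquad
(x_ly,y-i^p)\simeq(x_l,y-i^p),
$$
where we used \eqref{steinberg}. Over $\hat F_l$ the variety $X_0$ is the product of
the Severi-Brauer varieties of these algebras. This gives the second claim.
\end{proof}

\begin{ntt}
Consider the classes $z_n=[L_n]-[L_0]\in\CHO(X_0)$, $1\le n\le r$. They are killed by
$p$. Suppose that $\sum c_nz_n$ becomes zero over $F$. By \ref{classes} and
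\ref{spread} it is already zero over some field $k_1(Y_0)$.

Fix $l$ and embed $k_1(Y_0)$ in a field $K$ as in Lemma~\ref{vals}. Then $K$ contains
$\hat F_l$. By Lemma~\ref{global} we can apply Theorem~\ref{inv} to $(X_0)_K$ and the
pair $x_l,y$. According to \ref{slots}, each $L_n\otimes K$ is a field of degree $p$
over $K$. The only label of its residue field is $p-1$ if $n=l$, and $1$ if $n\ne l$.
As $p-1\ne 1$, we get
$$
0=\delta_{p-1}\Bigl(\sum_nc_nz_n\Bigr)=c_l\quad\text{in }\zz/p.
$$
So the images of $z_1,\dots,z_r$ generate a subgroup $(\zz/p)^r$ of $\CHO(X)$. In
particular $X$ has no rational point. Hence $A$ is not split and, being of prime
degree, is a division algebra. The theorem of the introduction is proved.
\end{ntt}

\end{document}
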